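# Exactly Solvable Critical Avalanches in an Isotropic Lattice of Map-based Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak synaptic noise creates a critical point in a square lattice of KTz neurons with identical, reciprocal chemical synapses. The previous evidence was numerical. For an open set of parameters and two specified local stimuli, we solve the full nonlinear network. Avalanches are wave segments whose width performs a random walk. We obtain an exact equation for the critical coupling, show that the transition is continuous, and derive the size and duration exponents 4/3 and 3/2. These are the exponents of compact directed percolation, although the network has no preferred direction. The conjecture that the model belongs to the dynamical percolation class therefore fails in this regime, and rebound spikes are not needed for criticality. We also prove that subsampling preserves the size exponent.

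---

The power laws seen in neuronal avalanches [1] are usually explained with branching processes, automata or integrate-and-fire units [2,3]. Girardi-Schappo, Kinouchi and Tragtenberg [4] used instead the KTz map and the Chemical Synapse Map [5], whose spikes, refractoriness and synaptic summation come from the equations of motion. They simulated small square lattices with noisy synapses and fitted a size exponent $\alpha=1.35$ and a duration exponent $\tau=1.50$. They found power laws only with rebound synapses, and they conjectured that the transition is dynamical percolation. To our knowledge, no critical point has been established analytically for this network. Analytical work on neuronal avalanches relies mostly on mean-field limits [6] or field-theoretic expansions [7].

The exponents $4/3$ and $3/2$ are known exactly for compact directed percolation [8] and for the directed sandpile [9], where a direction is built into the rules. In a symmetric medium the end of a wave can excite the tissue behind it, curl, and start new waves. The boundary between retracting and curling ends is the critical finger of deterministic excitable media [10], and noise-driven avalanches have been observed in subexcitable media [11]. Here we find a regime of the KTz lattice in which the ends of a wave can advance or retreat but never start another wave. The reason is that spikes become shorter near the ends.

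Experiments record only a fraction $f$ of the neurons. Subsampling can make avalanche distributions look lognormal [4,12] and can shift fitted exponents [13], although it preserves power-law tails when avalanches are not split by the time bins [14]. We treat it with the bins included.

Neuron $i$ evolves by

$$
\begin{aligned}
x_i(t+1)&=\tanh[U_i(t)/T], & U_i&=x_i-Ky_i+z_i+v_i,\\
y_i(t+1)&=x_i(t), & z_i(t+1)&=(1-\delta)z_i(t)-\lambda[x_i(t)-x_R].
\end{aligned}\tag{1}
$$

Its input is $v_i=I_i^{ext}+\sum_jI_{ij}$, summed over nearest neighbors, with

$$
\begin{aligned}
I_{ij}(t+1)&=(1-1/\tau_1)I_{ij}(t)+h_{ij}(t),\\
h_{ij}(t+1)&=(1-1/\tau_2)h_{ij}(t)+J_{ij}(t)\,\Theta(x_j(t)).
\end{aligned}\tag{2}
$$

The weights $J_{ij}(t)$ are independent and uniform on $[J,J+R]$. These are the equations and the noise of Ref. [4]. Initially the neurons are at their fixed point and the synaptic variables vanish.

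Put $a(t)=[1+x(t+1)]/2=1/(1+e^{-2U(t)/T})$. Eliminating $y$ and $z$ gives exactly

$$
U(t)=v(t)-\theta+2a(t-1)-2\kappa\,a(t-2)-2\lambda\sum_{r\ge3}(1-\delta)^{r-2}a(t-r),\tag{3}
$$

where $\kappa=K+\lambda$ and $\theta=1-K-\lambda(1+x_R)/\delta$. Thus $\theta$ is a threshold, $\kappa$ measures fast recovery and $\lambda$ measures slow adaptation. We take

$$
\begin{gathered}
T=0.35,\quad \delta=0.001,\quad \tau_1=\tau_2=20/9,\quad \theta=210,\quad \kappa=74.9,\quad\lambda=5000,\\
R=0.1,\qquad 99.89\le J\le 99.94 .
\end{gathered}\tag{4}
$$

Equivalently, $K=-4925.1$ and $x_R=-0.99905678$. The values of $T$ and $\delta$ are those of Ref. [4]. The negative $K$ postpones most of the adaptation by one step, while the net recovery coefficient $\kappa$ stays positive. The fixed point is unique and has $U<-210$.

A neuron emits a *pulse* at time $t$ if $U(t)>0$, and a *spike* is a maximal run of consecutive pulses. By Eq. (2), a pulse adds a current (weight)$\times g_r$ to each neighbor at time $t+3+r$. Here $g_r=(r+1)(0.55)^r$ for $r\ge0$, and $g_r=0$ for $r<0$. In particular,

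$$
g_0=1,\quad g_1=1.1,\quad g_2=0.9075,\quad g_3=0.6655,\quad g_7<0.122,\quad g_9<0.047 .
$$

## *Results.*

Let $S$ be the number of spikes in an avalanche and $D$ its duration in time steps. We consider two stimuli, both of intensity $I^{ext}=420$.

* **Bulk.** On $\mathbb Z^2$, we stimulate $(1,0)$ at $t=4,5$ and $(0,1)$ at $t=5,6$.
* **Corner.** On the quadrant $\mathbb N^2$ with free boundaries, we stimulate the single site $(0,0)$ at $t=0,1,2$.

For subsampling, each neuron is recorded independently with probability $f\in(0,1]$, and time is cut into bins of any fixed width of at least four steps. An observed avalanche is a maximal run of bins containing recorded spikes. Let $S_f$ be the number of recorded spikes in the largest one.

The critical point is fixed by four single-neuron probabilities. We will see that a resting neuron which receives a three-pulse spike answers in one of three ways:

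* two pulses, with probability $p$;
* two pulses starting one step later, with probability $b$;
* one pulse at that later step, with probability $c=1-p-b$.

If a second neighbor adds one pulse simultaneous with the middle one, the answer has three pulses with probability $q$. Define

$$
u=bpq,\qquad d=c(1-q),\tag{5}
$$

and

$$
m=1+p\,t_1+b(1+p\,t_2)+c\,t_2,\qquad t_1=\frac{1+p}{1-p},\qquad t_2=1+(1-q)t_1 .
$$

**Theorem.** *For the parameters (4), $u-d$ is continuous in $J$, negative at $J=99.89$ and positive at $J=99.94$. Let $J_c$ be any root of $u=d$. For either stimulus:*

*(i) If $u<d$, then $P(D>t)$ decays exponentially. If $u>d$, then $P(S=\infty)>0$. As $J\to J_c$ with $u>d$, this probability lies between two positive constants times $u-d$.*

*(ii) At $J_c$ the avalanche is almost surely finite. With $\sigma^2=u/m>0$ and a constant $V\in(0,\infty)$,*

$$
P(S>s)\sim\frac{V}{\Gamma(1/3)}\left(\frac{6}{\sigma^2 s}\right)^{1/3},\qquad
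P(D>t)\sim V\left(\frac{8}{\pi\sigma^2t}\right)^{1/2}.\tag{6}
$$

*Thus $\alpha=4/3$ and $\tau=3/2$.*

*(iii) At $J_c$, $P(S_f>s)\sim f^{1/3}P(S>s)$ as $s\to\infty$.*

*The same statements hold for all $(K,T,\delta,\lambda,x_R,\tau_1,\tau_2,R)$ in a neighborhood of the values (4).*

The proof passes from one neuron to the lattice, and then to the statistics of the wave. All numbers below follow by direct arithmetic from Eqs. (3) and (4).

*One neuron.* Every weight lies in $[99.89,100.04]$. We use two estimates.

**(E1)** As long as $v\le201$, Eq. (3) gives $U\le-7$ and $a<e^{-40}$. All these small values of $a$ together change any later $U$ by less than $10^{-9}$.

**(E2)** Call a neuron *spent* from the first time $t_0$ with $a(t_0)>1/5$. Suppose that it receives at most 12 pulses in all, none emitted after $t_0+30$, and no external current after $t_0+2$. Then it emits no pulse at any time $t\ge t_0+3$.

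To prove (E2), note that $g_r\le1.2(1-\delta)^r$ for every integer $r$. Hence

$$
v(t)\le12\times100.04\times1.2\,(1-\delta)^{t-t_0-33}<1500\,(1-\delta)^{t-t_0-2}.
$$

The term of Eq. (3) containing $a(t_0)$ subtracts at least $2000(1-\delta)^{t-t_0-2}$, so $U(t)<0$.

Call the times $4n,4n+1,4n+2$ *generation $n$*. A neuron that pulses at the times $4n+e$, with $e$ in a given set, is said to emit that set as its *word*. We need the empty word $\varnothing$ and

$$
A=\{0,1,2\},\quad B=\{0,1\},\quad B'=\{1,2\},\quad C=\{0\},\quad C'=\{1\}.
$$

The pulses sent to a neuron in one generation form a *volley*. Let $N_e$ be the number of them at offset $e$. At time $4n+3+r$ they produce the current $v_r=100\sum_eN_eg_{r-e}$, with an error below $0.7$ due to the weights. The steps $r=1,2,3$ make up generation $n+1$.

**Lemma 1.** *Suppose that the volleys to a neuron are at least two generations apart and that their pulses satisfy the hypothesis of (E2).*

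*(a) A neuron receiving at most four volleys, each a single pulse, does not fire and is not spent.*

*(b) A resting neuron receiving at least two pulses from one or two of the above words becomes spent and answers according to Table I. The volleys $B'$, $C'+C'$, $B'+C'$ and $B'+B'$ give the answers of rows 1, 2, 4 and 6, delayed by one step.*

*(c) If the only earlier input was a word $C$ or $C'$ two generations before, a volley $B$ or $B'$ leaves the neuron spent and evokes $C$, $C'$ or $\varnothing$.*

**Table I.** Nominal currents and answers.

| Row | Volley | $v_0$ | $v_1$ | $v_2$ | $v_3$ | Answer |
|---|---|---|---|---|---|---|
| 1 | $B$, $C+C'$ | 100 | 210 | 200.75 | 157.3 | $C$ ($p$), $\varnothing$ ($1-p$) |
| 2 | $C+C$ | 200 | 220 | 181.5 | 133.1 | $C$ |
| 3 | $A$, $B'+C$ | 100 | 210 | 300.75 | 267.3 | $B$ ($p$), $B'$ ($b$), $C'$ ($c$) |
| 4 | $B+C$ | 200 | 320 | 291.5 | 223.85 | $B$ |
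| 5 | $B+C'$ | 100 | 310 | 310.75 | 248.05 | $B$ |
| 6 | $B+B$ | 200 | 420 | 401.5 | 314.6 | $B$ |
| 7 | $A+C$ | 200 | 320 | 391.5 | 333.85 | $B$ |
| 8 | $A+C'$, $B+B'$ | 100 | 310 | 410.75 | 358.05 | $A$ ($q$), $B$ ($1-q$) |
| 9 | $A+B$ | 200 | 420 | 501.5 | 424.6 | $A$ |
| 10 | $A+B'$ | 100 | 310 | 510.75 | 468.05 | $A$ |
| 11 | $A+A$ | 200 | 420 | 601.5 | 534.6 | $A$ |

*Proof.* In (a) the pulses are at least seven steps apart. So $v\le100.04(g_1+3g_7)<201$, and (E1) applies.

For (b), write $a_r$ for the value of $a$ at step $r$. Thresholds are stated up to errors of order $10^{-9}$.

* At $r=0$, (E1) excludes a pulse.
* At $r=1$, the threshold is $210$. The current is at least $2.1\times99.89=209.769$, so $a_1>1/5$. By (E2) there are no pulses at $r\ge4$. The outcome at $r=1$ is random only in rows 1 and 3. It has the same probability $p$ in both, because it involves only the first two pulses.
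* At $r=2$, the threshold lies between $208$ and $210$. Rows 1 and 2 give no pulse at this step or the next. All other rows give a pulse, with $a_2>1-e^{-400}$.
* At $r=3$, the threshold in rows 3–11 is $208+149.8\,a_1$. In rows 4–11 this equals $357.8$, and only row 8 is undecided. In row 3, a pulse at $r=1$ means $a_1>1/2$ and a threshold above $282$, so the answer is $B$. Otherwise the answer is $B'$ or $C'$.

The delayed cases follow by time translation.

In (c), the earlier pulse adds at most $100.04\,g_{r+7}$. For the volley $B$ we still have $v_0<201$, $v_1\ge209.769$ and $v_2,v_3<206$. The neuron is therefore spent and can pulse only at $r=1$. The case $B'$ is the same one step later, with a smaller residual current. ∎

Two consequences will be used repeatedly. **A volley of two pulses evokes at most one pulse, and a volley of three evokes at most two.** Hence spikes shorten along any chain of neurons driven by single neighbors.

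We can now locate the transition. For every $J$ in (4), the weights have positive probability to lie near $99.94$, and also near $99.98$.

* Weights near $99.94$ give $a_1\approx0.327$ in row 3, and the answer is $B'$. Hence $b>0$.
* Weights near $99.98$ give $a_1\approx0.440$ in row 3, and the answer is $C'$. They give the answer $A$ in row 8. Hence $c>0$, $p<1$ and $q>0$.
* Comparing $2.1(J+R)$ with $210$ gives $p=0$ at $J=99.89$ and $p>0$ for $J\ge99.91$.
* Comparing $3.5805J$ with $357.8$ gives $q=1$ at $J=99.94$ and $q<1$ for $J\le99.92$.

Thus $u-d$ has the stated signs at the endpoints, and $u$ and $d$ never vanish together. Each of $p,b,c,q$ is the uniform measure of a fixed set within a cube that moves with $J$, so each is continuous. Therefore $J_c$ exists, and $u=d>0$ there.

*The wave.* Give the site $(i_1,i_2)$ the position $\xi=i_1-i_2$ and a level $\ell$. In the corner geometry, $\ell=i_1+i_2$. In the bulk, $\ell=1+|i_1+i_2-1|$, and we treat separately the two half-planes that share the line $\ell=1$. A site's neighbors on the preceding level are its *parents*. Their positions differ from its own by $\pm1$.

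By Eq. (3), the corner stimulus produces $A$ in generation 0. The bulk stimulus produces $B$ and $B'$ in generation 1. Define the *front* $W_n$, a row of words on level $n$, by applying Lemma 1 from each level to the next and ignoring all other synapses. It is a Markov chain. There is one front in the corner geometry and there are two independent, identically distributed fronts in the bulk.

A front always has one of the following shapes, where the end words $X,Y$ may be empty:

1. $XA^kY$, with $k\ge1$ and $X,Y\ne A$;
2. $XY$, with at most two pulses in each word;
3. $XZY$, with two pulses in $Z$ and at most one in each of $X$ and $Y$.

Indeed, Table I sends shape 1 to shape 1, or to shape 2 when no $A$ remains. It sends shape 3 to shape 2. It sends shape 2 to three words, of which the outer ones have at most one pulse. If the middle word has three or two pulses, this is shape 1 or 3. If it has fewer, then $X$ and $Y$ did not both have two pulses, so one outer word is empty and the shape is 2.

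In particular, the firing sites of a front are consecutive. Let $e_n$ be the position of the rightmost one, so that $e_{n+1}\le e_n+1$.

The next lemma shows that the ignored synapses do no harm.

**Lemma 2.** *In the full network, the neurons firing in generation $n$ are those of the fronts and at most two strays per front. A right stray lies on level $n-2$ at position $e_{n-2}+2$. It emits $C$ or $C'$, and it can occur only if $e_{n-1}=e_{n-2}+1$. Left strays are symmetric. Each neuron spikes at most once, and there are no other pulses.*

*Proof.* Suppose the statement holds through generation $n$. The neighbors of a site on level $\ell$ then emit only in generations $\ell-1$, $\ell+1$ and $\ell+3$, each at most once. The site cannot be spent before time $4\ell$. So (E2) and Lemma 1 apply, and spent neurons stay silent after their answer.

The pulses of generation $n$ reach three levels.

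On level $n+1$ the neurons are still at rest and receive only $W_n$. They produce $W_{n+1}$.

On level $n-3$ only strays are heard. The two strays differ in position by at least four, so each neuron receives at most one pulse and does not fire.

On level $n-1$ the members of $W_{n-1}$ are spent. The only other receivers are the two sites flanking $W_{n-1}$. Consider the right one, at position $e_{n-1}+2$, and assume it is not already spent. It hears $W_n$ only if $e_n=e_{n-1}+1$. In that case the end of $W_n$ had a single firing parent and has at most two pulses. There are two cases.

* *There is no right stray in generation $n$.* The flanking site receives at most two pulses. Its only possible earlier input is one pulse from the end of $W_{n-2}$, since more would have left it spent. By Lemma 1 it emits at most one pulse.
* *There is a right stray.* Then $e_{n-1}=e_{n-2}+1$, so the end of $W_{n-1}$ also had a single firing parent. Hence the end of $W_n$ sends at most one pulse to the flanking site, and the stray sends one more. Both parents of the flanking site lie outside $W_{n-2}$, so it is at rest. Again it emits at most one pulse.

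In both cases firing requires $e_n=e_{n-1}+1$. This is the statement for generation $n+1$.

In the bulk we must also check level 1, which hears both half-planes. In generation 2 its flanking sites receive at most one pulse from each side. They can therefore only become strays of the stated kind. Later pulses to level 1 would have to come from strays on level 2, and there are none. Indeed, all three sites of level 2 adjacent to the stimulus are spent, and the middle one fires. The outer two emit at most one pulse, so the front cannot advance past them in the next generation. ∎

Let $k_n$ be the number of $A$'s in $W_n$, and let $\zeta$ be the first generation in which the front is empty. Lemma 2 gives

$$
S=\sum_{\rm fronts}\Big[\sum_nk_n+O(\zeta)\Big],\qquad D=4\max_{\rm fronts}\zeta+O(1).\tag{7}
$$

*The width.* In a front $XA^kY$, call $X$ and $Y$ the *tips*. Set $\eta=+1$ if the common child of a tip and the adjacent $A$ emits $A$, and $\eta=-1$ otherwise. Then

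$$
k_{n+1}=k_n+\tfrac12(\eta_{\rm left}+\eta_{\rm right}).
$$

The two tips use different synapses, so they evolve independently until $k$ reaches zero. Table I gives their transitions:

| Tip | $\eta$ and next tip (probability) |
|---|---|
| $\varnothing$ | $-1,B$ ($p$); $\;-1,B'$ ($b$); $\;-1,C'$ ($c$) |
| $B$ | $+1,C$ ($p$); $\;+1,\varnothing$ ($1-p$) |
| $B'$ | $+1,C'$ ($p$); $\;+1,\varnothing$ ($1-p$) |
| $C$ | $-1,B$ (1) |
| $C'$ | $+1,\varnothing$ ($q$); $\;-1,B$ ($1-q$) |

Split the history of a tip at its returns to $\varnothing$. The mean times from $B$ and from $C'$ to $\varnothing$ are $t_1$ and $t_2$, so the mean cycle length is $m$. The sum of $\eta$ over a cycle is:

* $+1$ for $\varnothing\to B'\to C'\to\varnothing$, which has probability $u$;
* $-1$ for $\varnothing\to C'\to B\to\cdots\to\varnothing$, which has probability $d$;
* $0$ for every other cycle.

The width therefore has drift $\mu=(u-d)/m$. At $J_c$ its variance per generation is $2\cdot\frac14(u+d)/m=\sigma^2$.

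If $d>0$, extinction is accessible from every front. Negative cycles can bring $k$ to zero, and shape 3 passes to shape 2. In shape 2, with positive probability, row 1 answers $\varnothing$ and row 8 answers $B$ for two generations, which kills the front.

If $u>0$, arbitrarily large $k$ is accessible from either stimulus. Up to reflection, $A$ can produce $BB'$, which can produce $\varnothing AC'$. The tips can then repeat the cycle $(\varnothing,C')\to(B',\varnothing)\to(C',B')\to(\varnothing,C')$. Each repetition raises $k$ by one and never lowers it.

We now use a harmonic function and a Brownian limit, a standard approach to killed Markov walks [15]. Below, $M$ denotes constants that are uniform for $J$ near $J_c$.

The tip chain is finite and reaches $\varnothing$ from every state, so its Poisson equation has a solution. Hence there is a bounded $\varphi$ such that

$$
F=k+\varphi(X)+\varphi(Y)
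$$

has mean increment $\mu$ whenever $k\ge2$. Set $F=0$ when $k=0$.

Let $\mathcal E$ be the finite set of nonempty fronts with $k\le1$. If $d>0$, extinction is accessible from $\mathcal E$, so the expected number of visits to $\mathcal E$ is bounded uniformly in the starting front. On $\mathcal E$, let $\Delta$ be the mean increment of $F$ minus $\mu$. Elsewhere let $\Delta=0$. Define

$$
H(W)=F(W)+\mathbb E_W\sum_{n\ge0}\Delta(W_n).
$$

Then $|H-k|\le M$, $H$ vanishes on the empty front, and $H(W_n)-\mu n$ is a martingale until extinction.

Count generations from the initial front $W_{\rm in}$. Let $\zeta_w$ be the first time at which the front is empty or $k=w$, and let $P_w$ be the probability of the second outcome. Optional stopping gives

$$
[w+O(1)]\,P_w=H(W_{\rm in})+\mu\,\mathbb E\zeta_w .\tag{8}
$$

Next, solve the Poisson equation for the conditional variance of a tip's contribution to $F$. This gives a bounded correction to $F^2$ whose mean increment, for $k\ge2$, is $\tilde\sigma^2+\mu^2+2\mu F$. Here $\tilde\sigma^2$ is the stationary variance, which tends to $\sigma^2$ as $J\to J_c$. For $J$ near $J_c$ with $\mu\ge0$, this increment is at least $\sigma^2/2$. Visits to $\mathcal E$ contribute a bounded amount, so optional stopping also gives

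$$
\mathbb E\zeta_w\le M(1+w^2P_w).\tag{9}
$$

*Proof of (i).* If $\mu<0$, the event $\zeta>n$ forces the martingale $H(W_n)-\mu n$ to rise by $|\mu|n-O(1)$. Its increments are bounded, so Azuma's inequality gives exponential decay.

If $\mu>0$, then $e^{-\gamma\mu F}$ is a supermartingale while $k\ge2$, for a small constant $\gamma>0$. Starting from width $w$, the probability of ever reaching $k=1$ is therefore at most $e^{-\gamma\mu(w-M)}$. Large widths are accessible, so survival has positive probability.

Now let $J\to J_c$ with $\mu>0$. A fixed width at which $H\ge1$ is reached with probability bounded away from zero. Applying Eq. (8) from that width gives $P_w\ge1/(Mw)$. Taking $w$ to be a large constant times $1/\mu$ bounds the survival probability below by a constant times $\mu$.

For the upper bound, take $w=\lfloor\varepsilon/\mu\rfloor$ with $\varepsilon$ small. Equations (8) and (9) give $(w-M)P_w\le M+M\varepsilon wP_w$, so $P_w=O(\mu)$. A surviving front almost surely reaches width $w$. The number of fronts changes these bounds by at most a factor of two. ∎

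*Proof of (ii).* At $\mu=0$, Eqs. (8) and (9) give

$$
wP_w\to V_1:=H(W_{\rm in}),\qquad \mathbb E\zeta_w\le Mw .
$$

We have $V_1>0$ because $P_w>0$ for every large $w$. Also $P_w\to0$ from any initial front, so extinction is certain.

Fix $\varepsilon>0$ and take $w=\lceil\varepsilon\sqrt n\,\rceil$. By Markov's inequality,

$$
P(\zeta_w>\sqrt\varepsilon\,n)=O(\sqrt\varepsilon\,n^{-1/2}).
$$

After the front reaches width $w$, the martingale invariance principle [16] applies to $F$. Its increments are bounded, and the averages of its conditional variances converge to $\sigma^2$. For each of the finitely many pairs of tips, $k/\sqrt n$ therefore converges, on the time scale $n$, to a Brownian motion of variance $\sigma^2$ started at $\varepsilon$ and stopped at zero.

The hitting time and the area under the path are almost surely continuous functionals, so they converge too. After $k$ first vanishes, the front is empty or in the finite set $\mathcal E$. Its remaining lifetime and area are tight and do not affect the limit.

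The Brownian motion survives for unit time with probability $\sim\varepsilon\sqrt{2/\pi}/\sigma$ as $\varepsilon\to0$. Multiply by $P_w$, let $n\to\infty$, and then let $\varepsilon\to0$. This gives

$$
P(\zeta>n)\sim V_1\sqrt{2/(\pi\sigma^2n)} .
$$

For the area $\sum_nk_n$, take instead $w=\lceil\varepsilon s^{1/3}\rceil$. The area accumulated before $\zeta_w$ is at most $w\zeta_w$. It exceeds $\sqrt\varepsilon\,s$ with probability $O(\varepsilon^{3/2}s^{-1/3})$.

Kearney and Majumdar [17, Eq. (12)] showed that the area $\mathcal A$ under a standard Brownian motion, from height $\varepsilon$ until its first zero, has density

$$
\frac{2^{1/3}}{3^{2/3}\Gamma(1/3)}\,\frac{\varepsilon}{\mathcal A^{4/3}}\,e^{-2\varepsilon^3/(9\mathcal A)} .
$$

Variance $\sigma^2$ divides the area by $\sigma^2$. The area then exceeds 1 with probability $\sim\varepsilon(6/\sigma^2)^{1/3}/\Gamma(1/3)$. The same two limits give

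$$
P\Big(\sum_nk_n>s\Big)\sim \frac{V_1}{\Gamma(1/3)}\Big(\frac{6}{\sigma^2s}\Big)^{1/3}.
$$

The $O(\zeta)$ term in Eq. (7) has the lighter tail $s^{-1/2}$ and can be dropped. For two independent fronts, the power-law tails of the sum and of the maximum both double. This proves Eq. (6), with $V=V_1$ in the corner and $V=2V_1$ in the bulk. ∎

*Proof of (iii).* Each neuron spikes at most once. Given $S$, the total number of recorded spikes is therefore binomial with parameters $S$ and $f$. The Chernoff bound gives

$$
P(S_f>s)\le(1+o(1))\,P(S>s/f).
$$

For the reverse inequality, take $w=\lceil\varepsilon s^{1/3}\rceil$. Follow a front from width $w$ until its width falls to $\sqrt w$. This stretch has the same Brownian limit as before, and it lasts fewer than $w^3$ generations with probability tending to one.

In each of its generations at least $\sqrt w$ neurons start a spike at time $4n$. The probability that some generation has no recorded spike at that time is at most $w^3(1-f)^{\sqrt w}+o(1)$, which tends to zero. The stretch thus lies within one observed avalanche. By the law of large numbers, the recorded count among its $A$'s is $f+o(1)$ times its area. Letting $s\to\infty$ and then $\varepsilon\to0$ gives the matching lower bound for each front. Independence doubles it in the bulk. ∎

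Finally, every comparison with a threshold above has a strict margin. The estimates involving infinitely many times use only the geometric decay of $g_r$ and of the adaptation. They persist under small changes of the parameters, including $\tau_1\ne\tau_2$. This proves the last assertion of the theorem.

Synaptic noise therefore does produce critical avalanches in the KTz lattice, as Ref. [4] proposed. Here the noise amplitude is about $0.1\%$ of the coupling and the synapses are purely excitatory, so rebound is not required. Subsampling changes only the amplitude of the size tail, and so cannot make that tail lognormal. The mechanism uses $g_1>1>g_2$. The first inequality lets one neighbor fire a neuron as early as two neighbors do. The second makes spikes shorten near the ends of the wave.

Dynamical percolation in two dimensions has $\alpha=96/91$, a value proved on the triangular lattice [18]. Equation (6) excludes this class for an open set of parameters. The conjecture of Ref. [4] thus cannot hold for the model in general.

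The theorem does not cover the rebound parameters simulated in Ref. [4], which have $K=0.6$ and much weaker coupling and adaptation. Their fitted exponents $1.35$ and $1.50$ are close to ours, but their neurons can fire repeatedly, so this agreement is only suggestive. We have not proved that the root $J_c$ is unique. We have also not treated a single-site stimulus in the bulk, which launches four fronts that can interact along the axes. A natural next step is to test whether the rebound avalanches are also wave segments of diffusing width.

---

[1] J. M. Beggs and D. Plenz, J. Neurosci. **23**, 11167 (2003).

[2] O. Kinouchi and M. Copelli, Nat. Phys. **2**, 348 (2006).

[3] A. Levina, J. M. Herrmann and T. Geisel, Nat. Phys. **3**, 857 (2007).

[4] M. Girardi-Schappo, O. Kinouchi and M. H. R. Tragtenberg, arXiv:1209.3271; Phys. Rev. E **88**, 024701 (2013).

[5] S. M. Kuva *et al.*, Neurocomputing **38–40**, 255 (2001); M. Copelli, M. H. R. Tragtenberg and O. Kinouchi, Physica A **342**, 263 (2004). For a review, see arXiv:1303.0256.

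[6] L. Brochini *et al.*, Sci. Rep. **6**, 35831 (2016).

[7] W. A. Zúñiga-Galindo, arXiv:2610.36400 and arXiv:2610.36404.

[8] E. Domany and W. Kinzel, Phys. Rev. Lett. **53**, 311 (1984).

[9] D. Dhar and R. Ramaswamy, Phys. Rev. Lett. **63**, 1659 (1989).

[10] V. Hakim and A. Karma, Phys. Rev. E **60**, 5073 (1999).

[11] J. Wang, S. Kádár, P. Jung and K. Showalter, Phys. Rev. Lett. **82**, 855 (1999).

[12] T. L. Ribeiro *et al.*, PLoS ONE **5**, e14129 (2010).

[13] T. T. A. Carvalho *et al.*, Front. Neural Circuits **14**, 576727 (2021).

[14] A. Levina and V. Priesemann, Nat. Commun. **8**, 15140 (2017).

[15] D. Denisov and V. Wachtel, Ann. Probab. **43**, 992 (2015); I. Grama, R. Lauvergnat and É. Le Page, Ann. Probab. **46**, 1807 (2018).

[16] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Chap. 4.

[17] M. J. Kearney and S. N. Majumdar, J. Phys. A **38**, 4097 (2005); arXiv:cond-mat/0501445.

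[18] G. F. Lawler, O. Schramm and W. Werner, Electron. J. Probab. **7**, no. 2 (2002); H. Kesten, Commun. Math. Phys. **109**, 109 (1987).
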